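\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\Qn}{Q^n}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of stability for hyperplane covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clifton and Huang weighted the nonzero vertices of the hypercube $\Qn=\{0,1\}^n$ so that every hyperplane missing the origin has weight at most $1$. Das, Djaljapayan, Lin and Yu then determined when equality holds, and proved that in all other cases the weight is at most $1-\frac1n$.

We give a short, self-contained proof of their theorem. An argument of Dyson expresses the weight as the expected increase in the running maximum of a walk when it lands on $1$, and the theorem follows by comparing cyclic shifts of a single walk. The same formula shows that a hyperplane of weight greater than $1-\frac rn$ has at most $2r-1$ non-integral coefficients. This improves the earlier bound of $2r^2-1$, and is sharp for every $r\ge2$.
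\end{abstract}

\section{Introduction}
\label{sec:intro}

How many hyperplanes does it take to cover every vertex of $\Qn=\{0,1\}^n$ except the origin, which must be left uncovered? By a well-known theorem of Alon and F\"uredi~\cite{AF93}, the answer is $n$. Their proof is algebraic, as is the earlier work of Jamison~\cite{Jam77} on the analogous problem over finite fields. When each vertex has to be covered many times, however, the correct asymptotics come from a weighted counting argument, and it is this argument that concerns us here.

\subsection{Covering with multiplicities}

Let $f(n,k)$ be the least number of hyperplanes, with repetitions allowed, that miss the origin and cover each of the other vertices of $\Qn$ at least $k$ times. Clifton and Huang~\cite{CH20} proved that $f(n,k)=(H_n+o(1))k$ for fixed $n$ and growing $k$, where $H_n=\sum_{t=1}^n\frac1t$. Their lower bound uses the following weights.

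\begin{defn}
A vertex $x\in\Qn$ with $t\ge1$ nonzero coordinates has \emph{weight}
\[
w(x)=\frac{1}{t\binom nt}.
\]
For a hyperplane $h$ missing the origin, we put $w(h)=\sum_{x\in h\cap\Qn}w(x)$.
\end{defn}

The weights of all the nonzero vertices add up to $H_n$. Hence $f(n,k)\ge H_nk$ is a consequence of the next result, an analogue of the LYM inequality for subset sums.

\begin{thm}[\cite{CH20}, Theorem 1.3]
\label{thm:CH}
Every hyperplane $h$ that misses the origin has $w(h)\le1$.
\end{thm}

Das, Djaljapayan, Lin and Yu~\cite{DDLY23} strengthened this to a stability theorem. They applied it to compute $f(6,k)$ for most $k$, and to show that in every large dimension $f(n,k)>\lceil H_nk\rceil$ for infinitely many $k$.

\begin{thm}[\cite{DDLY23}, Theorem 1.3]
\label{thm:main}
A hyperplane $h=\{x\in\mathbb R^n:\sum_{i=1}^nc_ix_i=1\}$ has weight $1$ provided that
\begin{enumerate}[(i)]
\item every $c_i$ is at most $1$,
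\item $\sum_{i=1}^nc_i\ge1$, and
\item every $c_i$ is an integer.
\end{enumerate}
If any of these conditions fails, then $w(h)\le1-\frac1n$.
\end{thm}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one, which builds on the proof of Theorem~\ref{thm:CH}. There, a cycle lemma shows that each cyclic ordering of each set covered by $h$ has a suitable starting point. As there may be several, Das et al.\ break ties by a fixed rule, and classify the permutations of $[n]$ as good, bad or redundant. Most of their work goes into condition (iii), for which they split a cyclic permutation into intervals, distinguish several subcases, and use an exchange argument to find a redundant permutation.

\subsection{Our results}

Our main contribution is a simpler proof of Theorem~\ref{thm:main}, which proves Theorem~\ref{thm:CH} along the way. We assign to every permutation a number in $[0,1]$, called its \emph{gain}, and show by linearity of expectation that the average gain is exactly $w(h)$. No starting points need to be chosen for the covered sets, so there are no ties to break and no permutations to classify. Condition (iii) comes down to one observation: a non-integral coefficient forces two cyclic shifts of a permutation to have total gain at most $1$.

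The gain also gives a sharper description of the hyperplanes of large weight. It was shown in~\cite[Theorem 3.1]{DDLY23} that if $w(h)>1-\frac rn$, then at most $2r^2-1$ coefficients are non-integral, and the authors predicted that the true bound is linear in $r$. We confirm this.

\begin{thm}
\label{thm:further}
If the hyperplane $h=\{x\in\mathbb R^n:\sum_{i=1}^nc_ix_i=1\}$ has $q$ non-integral coefficients, then
\[
w(h)\le1-\frac q{2n}.
\]
In particular, if $r\in\mathbb N$ and $w(h)>1-\frac rn$, then $q\le2r-1$.
\end{thm}

An example from~\cite{DDLY23} shows that both bounds are sharp: for $r\ge2$ and $n=2r-1$, the hyperplane with all coefficients equal to $\frac12$ has $q=n$ and $w(h)=\frac12>1-\frac rn$.

\paragraph{Organisation}
Section~\ref{sec:gain} introduces the gain and computes its average. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} and then, separately, Theorem~\ref{thm:further}. We close with some remarks in Section~\ref{sec:discussion}.

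\section{Steps, heights, and gains}
\label{sec:gain}

Fix a hyperplane $h=\{x:\sum_{i=1}^nc_ix_i=1\}$. The vertices of $\Qn$ on $h$ correspond to the sets $S\subseteq[n]$ with $\sum_{i\in S}c_i=1$, and we write $S\in h$ for such a set.

A permutation $\pi\in S_n$ defines a \emph{walk} on the real line, starting from $s_0=0$, with \emph{steps} $a_j=c_{\pi(j)}$ for $1\le j\le n$. Its \emph{height} and its \emph{running maximum} at time $t$ are
\[
s_t=a_1+\dots+a_t\qquad\text{and}\qquad m_t=\max\{s_0,s_1,\dots,s_t\}.
\]

\begin{defn}
The \emph{gain} of $\pi$ is the amount by which the running maximum increases on the steps that land at height $1$:
\[
g(\pi)=\sum_{t\,:\,s_t=1}(m_t-m_{t-1}).
\]
\end{defn}

Only the first visit to $1$ can increase the maximum. So $g(\pi)=0$ if the walk never visits $1$, and $g(\pi)=\max\{0,\,1-m_{\tau-1}\}$ if it first does so at time $\tau$. In particular, we have $0\le g(\pi)\le1$, and
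\begin{equation}
\label{eq:before}
\text{if $g(\pi)>0$ and none of $s_1,\dots,s_k$ equals $1$, then $g(\pi)\le1-s_k$.}
\end{equation}

The proof of the next lemma is Dyson's argument for the Dyson--Hunt--Kac formula for the expected maximum of a walk (see Kac~\cite{Kac54}, and also Spitzer~\cite{Spi56}), applied to one set at a time.

\begin{lem}
\label{lem:gain}
If $\pi\in S_n$ is uniformly random, then $\E[g(\pi)]=w(h)$.
\end{lem}

\begin{proof}
Let $S\in h$ have size $t$, and condition on the event $\pi([t])=S$, which has probability $1/\binom nt$. Since $s_t=1>s_0$, we have $m_t=\max\{s_1,\dots,s_t\}=a_1+m'$, where $m'$ is the maximum of the walk from $0$ with steps $a_2,\dots,a_t$. The sequences $(a_2,\dots,a_t)$ and $(a_1,\dots,a_{t-1})$ have the same conditional distribution, and hence so do $m'$ and $m_{t-1}$. Therefore
\[
\E\big[m_t-m_{t-1}\,\big|\,\pi([t])=S\big]
=\E\big[a_1\,\big|\,\pi([t])=S\big]
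=\frac1t\sum_{i\in S}c_i=\frac1t.
\]
Thus $S$ contributes $1/\big(t\binom nt\big)$ to $\E[g(\pi)]$, and summing over $S\in h$ gives $w(h)$.
\end{proof}

As gains never exceed $1$, Theorem~\ref{thm:CH} follows at once.

\section{Weights of hyperplanes}
\label{sec:proof}

For $\pi\in S_n$ and $0\le k\le n$, let $\pi^{(k)}$ be the \emph{rotation} of $\pi$ obtained by moving its first $k$ entries to the end. Its steps are $a_{k+1},\dots,a_n,a_1,\dots,a_k$. Throughout this section, the symbols $a_j$, $s_j$, $m_j$ and $\tau$ refer to the permutation named $\pi$.

\subsection{The proof of Theorem~\ref{thm:main}}

Suppose first that (i), (ii) and (iii) hold. Then every walk stays in the integers, rises by at most $1$ in each step, and ends at a positive height. Its first positive height is therefore $1$, so its gain is $1$. By Lemma~\ref{lem:gain}, $w(h)=1$.

\medskip

Now suppose that $w(h)>1-\frac1n$; we must derive the three conditions. Partition $S_n$ into classes, each consisting of the $n$ rotations of a permutation. By Lemma~\ref{lem:gain}, some class $\mathcal C$ has total gain greater than $n-1$. Since no gain exceeds $1$, \emph{every member of $\mathcal C$ has positive gain, and any two distinct members have total gain greater than $1$.}

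\paragraph{Condition (i)}
If $c_i>1$, let $\pi\in\mathcal C$ start with $i$. Then~\eqref{eq:before} gives $g(\pi)\le1-c_i<0$, which is impossible.

\paragraph{Condition (ii)}
Take any $\pi\in\mathcal C$, and choose $k$ with $s_k=m_n$. Every height of $\pi^{(k)}$ has the form $s_j-s_k\le0$ or $s_n+s_j-s_k\le s_n$. One of these heights is $1$, as $g(\pi^{(k)})>0$, and so $\sum_{i=1}^nc_i=s_n\ge1$.

\paragraph{Condition (iii)}
If $c_i\notin\mathbb Z$, let $\pi\in\mathcal C$ start with $i$, and let $\tau$ be the time of its first visit to $1$. Let $s_k$ be the largest non-integer among $s_1,\dots,s_\tau$; there is one, since $s_1=c_i$. Then $1\le k<\tau$, so $\pi^{(k)}\ne\pi$. The heights of $\pi^{(k)}$ at times $1,\dots,\tau-k$ are
\[
s_{k+1}-s_k,\quad\dots,\quad s_\tau-s_k=1-s_k.
\]
None of them equals $1$, because $s_k+1$ is a non-integer larger than $s_k$. Applying~\eqref{eq:before} to $\pi$ at time $k$ and to $\pi^{(k)}$ at time $\tau-k$, we find
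\[
g(\pi)\le1-s_k\qquad\text{and}\qquad g(\pi^{(k)})\le1-(1-s_k)=s_k.
\]
These two members of $\mathcal C$ have total gain at most $1$, a contradiction. Theorem~\ref{thm:main} is proved. \qed

\begin{remark}
Averaging over rotations, in the style of Katona~\cite{Kat72}, is also the strategy of~\cite{DDLY23}, and for (i) and (ii) we have used the same rotations as that paper. The new ingredients are the use of the gain and the pairing in (iii).
\end{remark}

\subsection{Further stability}

To handle many non-integral coefficients at once, we use the standard ladder decomposition of a walk~\cite[Chapter XII]{Fel71}. Call a time $t\ge1$ a \emph{record} if $s_t>m_{t-1}$. Note that the gain is positive precisely when the walk has a record at height $1$.

\begin{proof}[Proof of Theorem~\ref{thm:further}]
Let $\mathcal Z=\{\pi:g(\pi)=0\}$ and $\mathcal F=\{\pi:0<g(\pi)<1\}$. We begin by showing that the gains in $\mathcal F$ add up to at most $\frac12|\mathcal F|$.

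If $\pi\in\mathcal F$, then $0<m_{\tau-1}<1$, so $\tau$ is a record but not the first one. Cutting the first $\tau$ entries of $\pi$ after each record therefore produces $\ell\ge2$ blocks. The steps in the $j$th block have a positive sum $d_j$, while their proper initial sums are at most $0$. Moreover, $d_1+\dots+d_\ell=1$ and $g(\pi)=d_\ell$. Form $\pi^*$ by listing the blocks in the opposite order, leaving the inside of each block and the entries after time $\tau$ unchanged. Up to time $\tau$, the records of $\pi^*$ are again exactly the ends of the blocks. Hence $g(\pi^*)=d_1$, and $\pi\mapsto\pi^*$ is an involution of $\mathcal F$ with $g(\pi)+g(\pi^*)\le1$. Lemma~\ref{lem:gain} now gives
\begin{equation}
\label{eq:deficit}
n!\,(1-w(h))=\sum_{\pi\in S_n}(1-g(\pi))\ge|\mathcal Z|+\tfrac12|\mathcal F|.
\end{equation}

Next, let $\mathcal U$ be the set of permutations that have gain $1$ and a non-integral first step.

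\begin{claim}
$|\mathcal U|\le|\mathcal Z|$.
\end{claim}

There are $q(n-1)!$ permutations with a non-integral first step, and each lies in $\mathcal Z$, $\mathcal F$ or $\mathcal U$. By the claim and~\eqref{eq:deficit},
\[
q(n-1)!\le2|\mathcal Z|+|\mathcal F|\le2\,n!\,(1-w(h)),
\]
which rearranges to the required bound.
\end{proof}

It remains to justify the claim.

\begin{proof}[Proof of Claim]
Let $\pi\in\mathcal U$, so that $s_1,\dots,s_{\tau-1}\le0$ and $s_\tau=1$. Let $k\in[\tau]$ be the largest index for which $s_k$ is a non-integer exceeding all of $s_1,\dots,s_{k-1}$; the index $1$ has this property, so $k$ exists. Then $k<\tau$ and $s_k<0$. We show that $\pi\mapsto\pi^{(k)}$ is an injection from $\mathcal U$ to $\mathcal Z$.

Suppose that $\pi^{(k)}$ has a record at height $1$. Since its height at time $\tau-k$ is $1-s_k>1$, this record occurs at a time $t-k$ with $k<t<\tau$. But then $s_t=s_k+1$ is a non-integer exceeding all of $s_1,\dots,s_{t-1}$, contrary to the choice of $k$. Thus $\pi^{(k)}\in\mathcal Z$.

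For $1\le j\le k$, the last $j$ steps of $\pi^{(k)}$ add up to $s_k-s_{k-j}$, which is positive when $j<k$ and negative when $j=k$. We can therefore recover $k$, and with it $\pi$, from $\pi^{(k)}$.
\end{proof}

\section{Concluding remarks}
\label{sec:discussion}

We have derived the Clifton--Huang inequality, its equality cases and its stability from the single identity $w(h)=\E[g(\pi)]$. We end with one more consequence of the method, and a question that it has not answered.

\paragraph{Parallel hyperplanes}
In the proof of Lemma~\ref{lem:gain}, the equality $m_t=a_1+m'$ only needs $s_t$ to be positive. Hence, for every $y>0$, the expected increase of the running maximum on steps landing at height $y$ is $y$ times the weight of the hyperplane $\{x:c\cdot x=y\}$. In any walk, the increases on steps landing in $(0,1]$ add up to at most $1$. Theorem~\ref{thm:CH} therefore extends from a hyperplane to a slab:
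\[
\sum_{x\in\Qn\,:\,0<c\cdot x\le1}(c\cdot x)\,w(x)\le1
\qquad\text{for all }c\in\mathbb R^n.
\]

\paragraph{Maximal hyperplanes}
Among the hyperplanes missing the origin, call $h$ \emph{maximal} if $h\cap\Qn$ is maximal under inclusion. These are the only hyperplanes needed to compute $f(n,k)$, and Das et al.\ asked whether they obey a slightly stronger form of Theorem~\ref{thm:main}. Our proof makes no use of maximality, and it would be interesting to know whether the gain can be used to exploit it.

\begin{ques}[Das--Djaljapayan--Lin--Yu~\cite{DDLY23}]
Must a maximal hyperplane of weight less than $1$ have weight at most $1-\frac1{n-1}$?
\end{ques}

\end{document}
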